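\documentclass[onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Sharp conditions for removing the Bianchi IX singularities in conformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a power-law Weyl rescaling $S\sim t^{-2n}$ has to grow in order to remove the big bang and the big crunch of the Bianchi IX spacetime, using the exact Einstein equations. Every vacuum solution becomes geodesically complete if and only if $n\ge1$, and all polynomial curvature invariants are then bounded. The absence of singularities in the standard sense of b-completeness requires more. We prove that $n\ge2$ is sufficient for every vacuum solution and necessary for almost every one. No solution is b-complete for $n<3/2$, and at a single singularity this value is optimal. With matter obeying the strong and weak energy conditions, the optimal exponent for geodesic completeness is $(3+\sqrt3)/4$, and $n\ge1+\sqrt{3/2}$ gives b-completeness. The gap between the two notions comes from the chaotic growth of the anisotropy, which the rescaling does not change.
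\end{abstract}

\maketitle

\section{Introduction}

Singularities occur in large classes of solutions of Einstein's gravity. In a theory invariant under the Weyl transformation $g_{\mu\nu}\to\Omega^2g_{\mu\nu}$, $\phi\to\Omega^{-1}\phi$, one can try to remove them by changing the conformal frame~\cite{NK}. This idea has been applied to black holes~\cite{MR,BMR} and to the Kasner metric~\cite{Kasner}. Gu, Modesto, and Bambi~\cite{GMB} applied it to the vacuum Bianchi IX metric $g$, which has a big bang at $t=0$ and a big crunch at $t=t_f$. They proposed the frame
\be
g^*=Sg,\qquad S=\left(1+\frac{L_1^{2n}}{t^{2n}}\right)\left(1+\frac{L_2^{2n}}{(t_f-t)^{2n}}\right),\qquad n,L_1,L_2>0,
\label{S}
\ee
and argued that for $n>1$ it is complete for massless, massive, and conformally coupled particles. Their computation replaces the metric near the singularity by one Kasner epoch, whereas a generic solution goes through infinitely many.

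The existence of \emph{some} frame with complete causal geodesics follows from the theorems of Clarke, Seifert, and Beem~\cite{Clarke,Seifert,Beem}, which give no growth rate for $S$. Moreover, a geodesically complete spacetime can still contain incomplete observers~\cite{Geroch}. The standard definition of a singularity-free spacetime is therefore Schmidt's \emph{b-completeness}: every curve of finite length in a parallel frame has an endpoint~\cite{Schmidt,HE}. To our knowledge it has not been studied for these frames. We prove the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $g$ be a maximal globally hyperbolic vacuum Bianchi IX solution and let $g^*$ be given by Eq.~(\ref{S}).}
\begin{enumerate}
\item \emph{$g^*$ is geodesically complete (timelike, null, and spacelike) if and only if $n\ge1$. All polynomial invariants of its curvature and of the covariant derivatives of the curvature are then bounded. For $n>1$, every inextendible causal curve is complete, whatever its acceleration.}
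\item \emph{If $n\ge2$, then $g^*$ is b-complete.}
\item \emph{For Lebesgue almost every solution, and for every Taub solution, $g^*$ is b-incomplete for all $n<2$. For every solution it is b-incomplete for all $n<3/2$. There are solutions for which it is b-complete at the big bang for all $n>3/2$.}
\item \emph{Conformally coupled particles have infinite proper time in every solution if and only if $n\ge2$. For $n<4/3$, every solution contains incomplete ones.}
\end{enumerate}
\emph{Let instead $g$ be any diagonal Bianchi IX metric on $0<t<t_f$ with $R_{tt}\ge0$ and $G_{tt}\ge0$, as implied by the strong and weak energy conditions.}
\begin{enumerate}\setcounter{enumi}{4}
\item \emph{$g^*$ is geodesically complete for $n\ge(3+\sqrt3)/4$, and this constant is optimal. It is b-complete for $n\ge1+\sqrt{3/2}$.}
\end{enumerate}

Thus the optimal power is $S\sim t^{-4}$. Item 4 also shows that the condition $n>1$ of Ref.~\cite{GMB} does not suffice for conformally coupled particles.

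The main external input is Ringstr\"om's attractor theorem~\cite{Ringstrom}. The idea of controlling almost every Mixmaster solution through phase space volume is taken from Brehm~\cite{Brehm}, who used it for particle horizons. Related bounds on scale factors from an energy condition were obtained for Bianchi I in Ref.~\cite{GHS}.

Section~\ref{s2} contains the estimates on the Bianchi IX metric. Section~\ref{s3} proves the completeness statements. Section~\ref{s4} constructs the incomplete curves of item 3, and Section~\ref{s5} lists what remains open.

\section{Bianchi IX Spacetime}\label{s2}

On $(0,t_f)\times \mathbf S^3$ the line element is
\be
ds^2=-dt^2+\sum_{i=1}^3a_i^2(t)\,(\omega^i)^2,\qquad d\omega^1=-\omega^2\wedge\omega^3\ \text{ and cyclically}.
\ee
A dot denotes $d/dt$. We set
\be
V=a_1a_2a_3,\quad k_i=\frac{\dot a_i}{a_i},\quad \theta=\sum_ik_i,\quad \nu_i=\frac{a_i^2}{V},\quad Q(x)=\sum_ix_i^2-2\sum_{i<j}x_ix_j .
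\ee
With $(i,j,l)$ a permutation of $(1,2,3)$, we have $\nu_j\nu_l=a_i^{-2}$, and the vacuum equations read
\be
\dot k_i+\theta k_i+\tfrac12\left[\nu_i^2-(\nu_j-\nu_l)^2\right]=0,\qquad \dot\nu_i=(2k_i-\theta)\nu_i,\qquad \theta^2-|k|^2=\tfrac12Q(\nu).
\label{EE}
\ee
A maximal solution has finite $t_f$, with $V\to0$ and $|\theta|\to\infty$ at both ends~\cite{LW,Ringstrom}. The reflection $t\to t_f-t$ maps solutions to solutions, so we write all estimates near $t=0$. The letters $c,C$ denote positive constants, which may depend on the solution and on the frame unless stated otherwise.

\subsection{Exact bounds on the dynamics}

In the expanding phase we use the time $\ell=-\ln V$, which tends to $+\infty$ at the big bang, and a prime denotes $d/d\ell$. In the normalized variables $p_i=k_i/\theta$ and $N_i=\nu_i/\theta$~\cite{WH}, with $\sum_ip_i=1$, Eq.~(\ref{EE}) becomes
\be
N_i'=(W-2p_i)N_i,\qquad p_i'=-W(1-p_i)+N_i(N_i-N_j-N_l),\qquad W:=\tfrac12Q(N)=1-|p|^2 .
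\label{WH}
\ee
Also $(\ln a_i)'=-p_i$ and $(\ln\theta)'=1-W$. The fixed points with $N=0$ form the Kasner circle $|p|=1$. Its three points of the form $(0,0,1)$ are the Taub points. We use the following known alternative.
\begin{itemize}
\item If two scale factors coincide identically, say $a_1=a_2$, we have the explicit Taub solution~\cite{Taub}. Then $a_1$ and $a_3/t$ have positive limits, $p\to(0,0,1)$, and $N$ is bounded.
\item For every other solution, $N_1N_2+N_2N_3+N_3N_1\to0$, and the orbit has a limit point on the Kasner circle that is not a Taub point (Ref.~\cite{Ringstrom}, Secs.~15 and 18).
\end{itemize}
By the constraint, $p$ and $N$ are bounded in both cases. Since $d(1/\theta)/dt=|p|^2\in[1/3,C]$, we get $c\le t\theta\le3$, and then $a_i^{-2}=\nu_j\nu_l\le C/t^2$. If $a_1$ is the largest scale factor,
\be
Q(\nu)=(\nu_1-\nu_2-\nu_3)^2-4a_1^{-2}\ge-4V^{-2/3}.
\label{Q}
\ee
Hence $\ddot V=\frac12VQ(\nu)\ge-2V^{1/3}$, so $\dot V$ is bounded above near $t=0$, and so is $a_i^2=N_i\dot V$. In summary,
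\be
|k_i|+\nu_i\le C/t,\qquad ct\le a_i\le C,\qquad 0<\dot V\le C .
\label{bounds}
\ee

We next show that, with $\langle F\rangle=\limsup_{T\to\infty}T^{-1}\int^TF\,d\ell$,
\be
\langle|W|\rangle=\langle|t\theta-1|\rangle=0,\qquad \ln(1/t)=\ell+o(\ell),\qquad \ln N_i=2\ln a_i+o(\ell).
\label{mean}
\ee
For Taub solutions $W\to0$. For the others and $0<s<1$, Eq.~(\ref{WH}) and $N_iN_j\to0$ give
\[
(N_i^sp_i)'=\tfrac12(1+p_i)N_i^{2+s}+O(s)+o(1),\qquad p_i\ge-\tfrac13-o(1).
\]
The left side of the identity has mean zero, so $\langle N_i^3\rangle\le Cs$ for every $s$. Thus $\langle N_i^3\rangle=0$ and $\langle|W|\rangle=0$. In both cases $\ln\theta=\ell+o(\ell)$, which gives the last two relations in Eq.~(\ref{mean}). Finally, $x=t\theta$ is a bounded solution of $x'=x-1-xW$, so
\be
x(\ell)-1=\int_\ell^\infty e^{\ell-s}x(s)W(s)\,ds ,
\label{x}
\ee
which gives the remaining relation.

\subsection{Chaotic growth of the anisotropy}\label{s2b}

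We measure the anisotropy by $\Delta=\ln(a_{\max}/a_{\min})$. By Eq.~(\ref{bounds}) and $\sum_i\ln a_i=-\ell$,
\be
e^\Delta\le C/t,\qquad |\ln a_i+\ell/3|\le\tfrac23\Delta .
\label{Delta}
\ee
We need to know how often $\Delta$ is large. Let $I_T=[T,e^{\sqrt T}]$ and consider the property
\[
(\mathrm R_d):\qquad\text{for every large integer $T$ there is $\ell\in I_T$ with $\Delta(\ell)\ge d\,\ell$.}
\]
Taub solutions have $\Delta=\ell+O(1)$, so they satisfy $(\mathrm R_d)$ for all $d<1$.

\subsubsection{Every solution}

\emph{Every solution satisfies $(\mathrm R_d)$ for all $d<1/2$.} Suppose that $\Delta\le d\,\ell$ on $[T,4T]$ with $T$ large. Equations~(\ref{mean}) and (\ref{Delta}) give $\ln N_i\le-\frac23(1-2d)\ell+o(\ell)$ there. So $p$ stays within $o(1)$ of one point of the Kasner circle, on which $p_{\max}-p_{\min}\ge1$. Hence $\Delta(4T)\ge(3-d)T-o(T)>4dT$, a contradiction.

\subsubsection{The golden solutions}

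\emph{There are solutions with $\Delta\le\ell/2+o(\ell)$.} Liebscher et al.~\cite{LHWG} proved that there are vacuum Bianchi IX solutions that converge, towards the big bang, to the heteroclinic cycle of period three of Eq.~(\ref{WH}). Let $\ell_j$ be the successive times at which such a solution crosses fixed sections of the three heteroclinic orbits. At $\ell_j$ one $N_i$ is of order one. Label that axis 1, and label 2 the corresponding axis at $\ell_{j+1}$. The mean of $p$ over $[\ell_j,\ell_{j+1}]$ then tends to the Kasner point $\frac12(\tau,-1/\tau,1)$ of the cycle, where $\tau=(1+\sqrt5)/2$.

Put $y_i=-\ln a_i$, so that $y'=p$. By Eqs.~(\ref{bounds}) and (\ref{mean}), $y(\ell_j)=\ell_j(0,x_j,1-x_j)+o(\ell_j)$ with $x_j\in[0,1]$. The condition $y_2(\ell_{j+1})=o(\ell_{j+1})$ gives $\ell_{j+1}/\ell_j=1+2\tau x_j+o(1)$. After the cyclic relabeling of the axes,
\be
x_{j+1}=\frac{1+(\tau-1)x_j}{1+2\tau x_j}+o(1).
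\ee
This fractional linear map sends $[0,1]$ into $[0.38,1]$, is a contraction on $[1/3,1]$, and fixes $1/2$. So $x_j\to1/2$ and $\Delta(\ell_j)/\ell_j\to1/2$. Between these times $y$ is affine up to $o(\ell)$, and $\Delta$ is a convex function of $y$. The claim follows.

\subsubsection{Almost every solution}

\emph{Almost every solution satisfies $(\mathrm R_d)$ for all $d<1$.} It is enough to treat one value $d=1-\kappa\in(0,1)$. Take a non-Taub solution and a large integer $T$ such that $\Delta\le d\,\ell$ throughout $I_T$. We show that the solution then belongs to a set of very small measure. In this argument the constants depend only on $d$. Only the meaning of ``large'' depends on the solution, and we may assume $|p|,N_i\le2$.

\emph{(a) $p$ keeps moving.} There are $\sigma>0$ and $M>1$ such that the oscillation of $p$ is at least $\sigma$ on every interval $[\ell,M\ell]\subset I_T$. Indeed, if $|p-\bar p|\le\sigma$ there, then
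\[
\ln a_i(M\ell)=-M\ell\,[\bar p_i+O(\sigma+1/M)] .
\]
Since $a_i$ is bounded, $\bar p_i\ge-O(\sigma+1/M)$. Since $\langle|W|\rangle=0$, $|\bar p|^2=1+O(\sigma)$. The only Kasner points with all $p_i\ge0$ are the Taub points. So for small $\sigma$ and $1/M$, $\bar p$ is close to a Taub point and $\Delta(M\ell)>dM\ell$, a contradiction.

\emph{(b) Bounces.} By Eqs.~(\ref{mean}) and (\ref{Delta}), on $I_T$ we have
\be
N_iN_j=(\theta a_l)^{-2}\le e^{-4\kappa\ell/3+o(\ell)}\le e^{-\kappa\ell}\le\eta^4,\qquad \eta:=e^{-\kappa T/4}.
\label{NN}
\ee
A \emph{bounce} of axis $i$ is a maximal interval on which $N_i>\eta$. Bounces are disjoint by Eq.~(\ref{NN}), and finite in number by analyticity. Note that a rate $O(\eta^2)$ accumulates to $O(\eta)$ over the whole of $I_T$. Outside the bounces, $W$ and $p'$ are $O(\eta^2)$. Whenever $N_2,N_3\le\eta$, Eq.~(\ref{WH}) gives
\be
p'=\tfrac12N_1^2\,(p-w_1)+O(\eta^2),\qquad w_1=(-1,1,1).
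\label{ray}
\ee
Thus $p$ stays within $O(\eta)$ of a ray issuing from $w_1$ and traces a path of length at most $C$. The tangents from $w_1$ touch the Kasner circle at the two Taub points with $p_1=0$. The sign of $N_1'$ shows that $p_1\le O(\eta^2)$ at the start of a bounce of axis 1, and $p_1\ge-O(\eta^2)$ at its end.

\emph{(c) Bounces avoid the Taub points.} There is $\zeta>0$ such that no bounce starting at a time $\ell_1\in[T,e^{\sqrt T}/M]$ starts within $\zeta$ of a Taub point. Suppose that one starts within $\zeta$ of $(0,0,1)$. It is not a bounce of axis 3, so let it be of axis 1. By Eq.~(\ref{NN}), $N_2,N_3\le\eta e^{-\kappa\ell_1/2}$ at $\ell_1$. As long as $N_2,N_3\le\eta$, Eq.~(\ref{ray}), the tangency, and $|p|^2\le1+O(\eta^4)$ keep $p$ within $O(\sqrt\zeta)$ of $(0,0,1)$. Then $(\ln N_2)',(\ln N_3)'\le O(\sqrt\zeta)$. For small $\zeta$ this situation therefore lasts until $M\ell_1$, which contradicts (a).

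\emph{(d) The direction of $p$ lies in a small set.} By (a) and (b), an interval $[\ell,M^j\ell]\subset I_T$ contains at least $cj-3$ whole bounces. So $[T,e^{\sqrt T}/M]$ contains $J=\lfloor c\sqrt T\rfloor$ consecutive whole bounces, the first of which starts at some $\ell_1\le CT$. By (c), their rays cut the Kasner circle transversally. By the signs in (b), each bounce takes $p$ from the first intersection to the second, up to $O(\eta)$. This is the Kasner map $\mathcal K$, which is Lipschitz.

The error accumulated in $J$ steps is at most $C^J\eta$, which tends to zero. Also $N=O(\eta)$ on $[\ell_1,\lceil\ell_1\rceil]$. Hence the radial projection of $p(\lceil\ell_1\rceil)$ on the circle lies in the set $\mathcal E_J$ of points whose first $J$ orbit points under $\mathcal K$ stay at distance at least $\zeta/2$ from the Taub points.

In the usual parameter $u\ge1$, $\mathcal K$ is $u\mapsto\max\{u-1,1/(u-1)\}$ and the Taub points are at $u=\infty$~\cite{BKL}. So on $\mathcal E_J$ the first $\lfloor cJ\rfloor$ partial quotients of the continued fraction of $u$ are at most $C$. Each such condition removes a fixed fraction of the remaining length (Ref.~\cite{Khinchin}, proof of Theorem 29). Therefore $|\mathcal E_J|\le Ce^{-c\sqrt T}$.

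\emph{(e) Phase space volume.} Let $b$ and $\Pi$ be the trace-free parts of $(\ln a_i)$ and $(Vk_i)$. With $\ell$ as time, Eq.~(\ref{EE}) is Misner's Hamiltonian system~\cite{Misner} for $(b,\Pi)$, with Hamiltonian $-\frac23\dot V$, where $\frac23\dot V^2=|\Pi|^2+\frac12Q(a_1^2,a_2^2,a_3^2)$. So $d^2b\,d^2\Pi$ defines an $\ell$-independent measure on the space of solutions. Its null sets correspond to the Lebesgue null sets of initial data on the constraint surface.

The direction of $\Pi$ is the radial projection of $p$. By (d) and Eq.~(\ref{bounds}), at some integer $\ell\in[T,T^2]$ our solution has $|b|\le T^3$, $|\Pi|\le T$, and this direction in $\mathcal E_J$. The solutions with this property have measure at most $CT^{10}e^{-c\sqrt T}$, which is summable in $T$. By the Borel--Cantelli lemma, almost every solution has it for only finitely many $T$. This proves $(\mathrm R_d)$.

\section{Removing the singularities in conformal gravity}\label{s3}

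\subsection{Conformal frames and parallel transport}

Einstein's conformal gravity has an action proportional to $\int d^4x\sqrt{-g}\,[\phi^2R+6(\partial\phi)^2]$. We normalize the constant dilaton to one. If $g$ is Ricci flat, then $g^*=Sg$ and $\phi=S^{-1/2}$ solve the field equations for every $S>0$. For the frame (\ref{S}),
\be
ct^n\le\phi\le Ct^n,\qquad t\dot\phi/\phi\to n,\qquad |d^j\phi/dt^j|\le C_jt^{n-j}.
\label{phi}
\ee
The scale factors of $g^*$ are $A_i=a_i/\phi$. Let $e_0=\phi\,\partial_t$ and let $e_i$ be dual to $A_i\omega^i$. The Koszul formula gives $\nabla_{e_0}e_\alpha=0$ and
\be
\nabla_{e_i}e_0=H_ie_i,\quad \nabla_{e_i}e_j=H_i\delta_{ij}e_0+\Gamma_i\,e_i\times e_j,\qquad H_i=\phi k_i-\dot\phi,\quad \Gamma_i=\tfrac12\phi\,(\nu_1+\nu_2+\nu_3-2\nu_i).
\ee
We regard $A,H,\Gamma$ as diagonal matrices. By Eqs.~(\ref{bounds}) and (\ref{phi}),
\be
h:=\max_i|H_i|+\max_i|\Gamma_i|\le Ct^{n-1}.
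\label{h}
\ee

Consider a curve with parameter $\lambda$ and tangent $Z=X^0e_0+X$, and a parallel vector $U=Ee_0+q$ along it, where $X$ and $q$ are spatial. Then
\be
\frac{dt}{d\lambda}=\phi X^0,\qquad \frac{dA}{d\lambda}=X^0HA,\qquad \frac{dE}{d\lambda}=-q\cdot HX,\qquad \frac{dq}{d\lambda}=-EHX-(\Gamma X)\times q .
\label{PT}
\ee
Define the momentum $P=Aq$. Along a geodesic with tangent $Z=U$, the terms with $H$ cancel and
\be
\frac{dP}{d\lambda}=P\times A^{-2}P,\qquad E^2=-g^*(U,U)+|A^{-1}P|^2 .
\label{Euler}
\ee
This is Euler's equation for a top, and $|P|$ is constant. For timelike geodesics it reads $dP/dt=\phi^{-1}P\times\nabla_PE$. This is a Hamiltonian flow on each sphere $|P|={\rm const}$, so it preserves area.

For an arbitrary curve we take $U$ future-directed, unit, and timelike, and put $|Z|_U^2=g^*(Z,Z)+2g^*(Z,U)^2$. The \emph{b-length} is $\int|Z|_U\,d\lambda$. A boost of $U$ of rapidity $\chi$ changes $|Z|_U$ by a factor of at most $e^\chi$, so finiteness does not depend on $U$. An inextendible curve is complete if its b-length is infinite. We say that $g^*$ is b-complete at the big bang if every curve of finite b-length in $t\le t_f/2$ has an endpoint.

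It is useful to write
\be
Z=\frac{X^0}{E}\,U+Y,\qquad Y=X-X^0v,\qquad v=q/E .
\ee
The spatial vector $Y$ has the same projection orthogonal to $U$ as $Z$. Therefore $|Y|^2+g^*(Y,U)^2\le|Z|_U^2$. Also $|X^0|\le|e_0|_U|Z|_U$. For a curve parametrized by b-length we obtain
\be
|Y|\le1,\qquad |X^0|\le\sqrt2\,E .
\label{YX}
\ee

\subsection{Geodesic completion and curvature}

Along any geodesic, Eq.~(\ref{Euler}) gives $|E|\le C(1+\phi/a_{\min})$, so
\be
\left|\frac{dt}{d\lambda}\right|\le C\left(t^n+\frac{t^{2n}}{a_{\min}}\right).
\label{geo}
\ee
For $n\ge1$ the right side is at most $Ct$, by Eq.~(\ref{bounds}). In a finite range of $\lambda$ the geodesic therefore stays away from $t=0$ and, likewise, from $t_f$. Its tangent stays in a compact set, so it can be continued. For $n<1$, the comoving geodesics have finite length $\int dt/\phi$.

Differentiating Eq.~(\ref{EE}) shows that the $j$-th derivatives of $k_i$ and $\nu_i$ are $O(t^{-1-j})$. By Eq.~(\ref{phi}), $e_0^jH_i$ and $e_0^j\Gamma_i$ are $O(t^{(j+1)(n-1)})$. The frame components of the curvature and of its covariant derivatives are polynomials in these quantities, so they are bounded for $n\ge1$.

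\subsection{Accelerated, massive, and conformally coupled particles}

Let $n>1$, and consider a past-directed causal curve of finite b-length on which $t\to0$. By Eq.~(\ref{PT}), $d\ln E/d\lambda=-X^0\,v\cdot Hv-v\cdot HY$. For small $t$ we have $t\dot\phi/\phi\ge1$, and always $p_{\max}\le1+|W|$. Hence
\be
d\ln E\le\max\left\{0,\;p_{\max}-\frac1{t\theta}\right\}d\ell+h\,d\lambda\le C\left(|W|+|t\theta-1|\right)d\ell+C\,d\lambda .
\ee
Equation~(\ref{mean}) gives $E\le t^{-o(1)}$. Then $|dt/d\lambda|\le\sqrt2\phi E\le Ct$, which contradicts $t\to0$. This completes item 1.

As in Ref.~\cite{GMB}, consider now particles with action $-\int\mu\,ds^*$, where $\mu=m+f\phi$ and $m,f\ge0$ are not both zero, and measure their proper time with $g^*$. Their world lines are the timelike geodesics of $\mu^2g^*$. Applying Eq.~(\ref{Euler}) to that metric, the proper time is
\be
\int\frac{dt}{\phi E},\qquad E^2=1+\sum_i\frac{P_i^2}{(\mu A_i)^2},\qquad |P|={\rm const}.
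\label{cp}
\ee
If $m>0$ and $n\ge1$, then $E$ is bounded and the integral diverges.

For a conformally coupled particle, $m=0$ and $\mu A_i=fa_i$, so $E$ does not depend on the frame. We have $E\le C/t$, and the integral diverges for $n\ge2$. In a Taub solution, $P=(0,0,1)$ gives $E\ge c/t$, and it converges for $n<2$. In any solution, the inequality of arithmetic and geometric means and $V\le Ct$ give
\be
1/E\le C\,t^{1/3}\,|P_1P_2P_3|^{-1/3}.
\ee
The last factor is integrable on the unit sphere, and the flow preserves area. So the average of the proper time (\ref{cp}) over the initial directions of $P$ is at most $C\int_0t^{1/3-n}dt$. This is finite for $n<4/3$, which proves item 4. The discrepancy with Ref.~\cite{GMB} arises because the factor $\mu^{-2}$ is dropped there near $t=0$, although it diverges when $m=0$.

\subsection{Completion of all curves}\label{s3d}

Take any curve parametrized by b-length. The derivative of $P$ is linear in $Z$, so Eqs.~(\ref{PT}) and (\ref{Euler}) give
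\be
\frac{dP}{d\lambda}=\frac{X^0}{E}\,P\times A^{-2}P-A\left[EHY+(\Gamma Y)\times q\right].
\label{dP}
\ee
The first term does not change $|P|$. By Eq.~(\ref{YX}), $|P|$ changes at a rate of at most $hA_{\max}E$, and $A_{\min}$ at a rate of at most $\sqrt2\,hA_{\min}E$. Put $\Psi=A_{\min}+|P|$. Since $A_{\min}E\le A_{\min}(1+|q|)\le\Psi$,
\be
\left|\frac{d\ln\Psi}{d\lambda}\right|\le3\,h\,e^{\Delta}.
\label{key}
\ee

Suppose that $he^\Delta$ is bounded and that $A_{\min}\to\infty$ at the singularities. On a curve of finite b-length $\Psi$ is then bounded. So the curve stays in a compact set and $E$ is bounded. It therefore has finite length in the Riemannian metric that makes $e_\alpha$ orthonormal, and it has an endpoint.

By Eqs.~(\ref{bounds}), (\ref{Delta}), and (\ref{h}), $A_{\min}\ge ct^{1-n}$ and $he^\Delta\le Ct^{n-2}$. This proves item 2. For the golden solutions $he^\Delta\le t^{n-3/2-o(1)}$, which proves the last sentence of item 3.

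\subsection{Adding matter}

Here we assume only $R_{tt}\ge0$ and $G_{tt}\ge0$, that is,
\be
\dot\theta\le-|k|^2,\qquad |k|^2+\tfrac12Q(\nu)\le\theta^2 .
\label{EC}
\ee
The first inequality implies $t\theta\le3$. Put $z_i=tk_i-\frac12$. Then
\[
|z|^2=t^2|k|^2-t\theta+\frac34\le\frac34-t\frac{d(t\theta)}{dt},\qquad |z|\le\frac{|z|^2+3/4}{\sqrt3}\le\frac{\sqrt3}2-\frac t{\sqrt3}\frac{d(t\theta)}{dt}.
\]
Hence $\int_t^{t_f/2}|z|\,ds/s\le\frac{\sqrt3}2\ln(1/t)+C$. Since $tk_i\le\frac12+|z|$ and $t|k_i-k_j|\le\sqrt2|z|$,
\be
a_{\min}\ge c\,t^{p_*},\qquad e^\Delta\le C\,t^{-\sqrt{3/2}},\qquad p_*=\frac{1+\sqrt3}2 .
\label{matter}
\ee
Equation~(\ref{geo}) now gives geodesic completeness for $2n-p_*\ge1$, that is, for $n\ge(3+\sqrt3)/4$.

For optimality, take $a_1=a_2=t^{1/2}$ and $a_3=t^{p_*}$ on a short interval. The first inequality in Eq.~(\ref{EC}) is an equality. The second holds because $\theta^2-|k|^2=(2p_*+\frac12)/t^2$, while $Q(\nu)\le\nu_3^2$ is bounded above. The null geodesic with $P=(0,0,1)$ has affine length $\int_0a_3\phi^{-2}dt$, which is finite for $n<(3+\sqrt3)/4$.

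For b-completeness, order the axes so that $a_1\ge a_2\ge a_3$. Since $\theta$ is decreasing and $t\theta\le3$, we have $|\theta|\le C/t$ and $a_1\ge V^{1/3}\ge ct$. Equations~(\ref{Q}) and (\ref{EC}) then bound $|k|$ and $|\nu_1-\nu_2-\nu_3|$ by $C/t$. Also $\nu_3\le\sqrt{\nu_2\nu_3}=1/a_1\le C/t$, so $\nu_1-\nu_2\le C/t$. Thus $H_i$, $\Gamma_1$, and $\Gamma_2$ obey the bound (\ref{h}). The remaining coefficient satisfies $0\le\Gamma_3\le\phi\nu_1$, and its contribution to $P\cdot dP/d\lambda$ in Eq.~(\ref{dP}) is at most
\be
\Gamma_3\,(A_1^2-A_2^2)\,|q_1q_2|\le\phi\nu_1\frac{a_1^2-a_2^2}{a_1a_2}|P|^2=\phi\,(\nu_1-\nu_2)\frac{a_1}{a_2}|P|^2\le Ct^{n-1}e^\Delta|P|^2 .
\ee
So Eq.~(\ref{key}) holds with $Ct^{n-1}$ in place of $h$. For $n\ge1+\sqrt{3/2}$, Eq.~(\ref{matter}) shows that its right side is bounded and that $A_{\min}\to\infty$. This proves item 5.

\section{Chaos as an obstruction to b-completeness}\label{s4}

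We return to vacuum. Since $A_i/A_j=a_i/a_j$, a rescaling $S(t)$ changes neither the Misner anisotropy variables nor $\Delta$. In particular it does not make the spatial sections nearly isotropic, contrary to what is argued in Sec.~IV of Ref.~\cite{GMB}. We now show that this anisotropy produces incomplete curves, in a class of frames larger than (\ref{S}).

\medskip\noindent\emph{Let $n\ge1$, and let $\phi(t)>0$ be smooth, with $\phi\ge ct^n$ near $t=0$ and $\liminf_{t\to0}t\dot\phi/\phi\ge1$. If the solution satisfies $(\mathrm R_d)$ for some $d>n-1$, then $\phi^{-2}g$ is b-incomplete.}
\medskip

Together with Section~\ref{s2b}, and with item 1 for $n<1$, this proves the rest of item 3. The curve will travel back and forth between a fixed slice and slices closer and closer to the big bang. Each round trip doubles $|P|$ and thereby makes travel cheaper.

We build the curve and a unit timelike vector $U$ along it from three moves, each of which has a cost.
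\begin{itemize}
\item A \emph{fall} follows the geodesic tangent to $U$, forwards or backwards. It preserves $|P|$, and its cost is the proper time.
\item A \emph{slide} stays in a slice, with tangent $X\perp q$, and transports $U$ by Eq.~(\ref{PT}). Its cost is $\int|X|\,d\lambda$.
\item A \emph{boost} replaces $q$ by $e^sq$ at a fixed point. Its cost is $|s|$, which bounds its rapidity.
\end{itemize}
The cost of a fall or a slide is its b-length with respect to $U$. If the total cost $K$ is finite, then $U$ stays within rapidity $K$ of a vector that is parallel along the whole curve. The b-length is then at most $Ke^K$. Corners can be removed by a reparametrization that comes to rest at each of them. We write $\hat q=q/|q|$.

\subsection{Aiming from a fixed slice}

We claim that there is a slice $t_*$ with the following property, uniformly for large $\Lambda$, small $\epsilon$, and small $t$. Any $U$ on $t_*$ with $|P|=\Lambda$ can be changed, at cost $O(\epsilon)$, so that after falling to the slice $t$ it satisfies
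\be
|P|=\Lambda,\qquad |P_3|\ge\epsilon^2\Lambda/20,
\label{aim}
\ee
where 3 labels a shortest axis at time $t$. On a fixed slice, a slide of cost $O(\epsilon)$ changes $\ln|P|$ by $O(\epsilon)$, and a boost of cost $O(\epsilon)$ undoes this. So we only have to control the direction of $P$.

For a non-Taub solution, take a sequence of times along which the orbit tends to a Kasner point $\bar p$ that is not a Taub point. Since this is a fixed point, $W\to0$ on following intervals of any fixed length in $\ell$, and Eq.~(\ref{x}) gives $t\theta\to1$. Along the sequence, $\limsup tH_i/\phi\le\bar p_i-1<0$ and $t\Gamma_i/\phi\to0$. Choose $t_*$ such that $\min_i(-H_i)>2\max_i|\Gamma_i|$. On this slice Eq.~(\ref{PT}) gives
\[
X\cdot\frac{d\hat q}{d\lambda}\ge c|X|^2\qquad\text{for all }X\perp q .
\]
So the linear map $X\mapsto d\hat q/d\lambda$ has a uniformly bounded inverse. We can therefore move $P/|P|$ to any point of the cap of radius $\epsilon$ around it, at cost $O(\epsilon)$. This cap has area greater than $\epsilon^2$, and the fall preserves area. The band $|P_3|<\epsilon^2|P|/20$ of the unit sphere has area $\pi\epsilon^2/5<\epsilon^2$. Hence some point of the cap leads to Eq.~(\ref{aim}).

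For a Taub solution, a fall preserves $P_3$, and any $t_*$ will do. If $|P_3|<\epsilon^2\Lambda$, slide with $X=\pm e_3\times\hat q$. Since $\Gamma_1=\Gamma_2=\phi\nu_3/2>0$, we get $dq_3/d\lambda=\pm\Gamma_1|q|(1-\hat q_3^2)$. With the sign that increases $|q_3|$, a parameter interval $\epsilon$ gives $|P_3|\ge c\epsilon|P|$. This proves the claim.

\subsection{Doubling the momentum near the big bang}

Given a large $\Lambda$, let $T$ be the largest integer with $e^{\sqrt T}\le(\ln\Lambda)/(8n)$. Put $\delta=(d-n+1)/2>0$ and $F(\ell)=\Delta(\ell)-(n-1)\ell$. By $(\mathrm R_d)$ there is $\bar\ell\in I_T$ with $F(\bar\ell)\ge2\delta\bar\ell$. Since $F$ is Lipschitz, the set of $\ell\le\bar\ell$ with $F\ge\delta\bar\ell$ and $F'>0$ has measure at least $c\bar\ell$. By Eq.~(\ref{mean}), it contains a time at which $|W|+|t\theta-1|\le10^{-2}$. Let $t$ be this slice, and let 1 and 3 label a longest and a shortest axis on it. Then $t\to0$ as $\Lambda\to\infty$, and Eq.~(\ref{mean}) gives
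\be
t^{-2n}\le\Lambda^{1/2},\qquad G:=t^{n-1}e^\Delta\ge e^{\delta T/2}.
\label{G}
\ee

On this slice $p_3-p_1=\Delta'>0$. So $p_1\le|p|/\sqrt2$ and $tk_1\le3/4$. By Eq.~(\ref{bounds}), $|H_i-H_1|+|\Gamma_i|\le C\phi/t$. Therefore
\be
|H_1|\ge\frac{\phi}{5t}\ge ct^{n-1},\qquad h\le C|H_1| .
\label{H1}
\ee

Set $\epsilon=G^{-1/4}$. Start on $t_*$ with $|P|=\Lambda$, aim as above, and fall to $t$. Since $E\ge\Lambda\phi/a_{\max}$, the fall costs at most $Ct^{-2n}/\Lambda\le C\Lambda^{-1/2}$. On arrival $|q|\ge c\Lambda t^n$ is large, and Eq.~(\ref{aim}) gives
\be
|q|\ge\frac{\epsilon^2\Lambda}{20A_3},\qquad |\hat q_1|\le\frac{\Lambda}{A_1|q|}\le20\,\epsilon^{-2}e^{-\Delta}\le20\,\epsilon^2 .
\ee
Now slide for a parameter interval $\epsilon$ with
\be
X=\pm\frac{t^{n-1}}{H_1}\,(e_1-\hat q_1\hat q).
\ee
By Eq.~(\ref{H1}), the cost is $O(\epsilon)$ and $|dq/d\lambda|\le C|q|$. So $|q|$ changes by a factor $1+O(\epsilon)$, and $\hat q_1$ stays $O(\epsilon)$. The vector $(\Gamma e_1)\times q$ has no component along $e_1$. Equation~(\ref{PT}) thus gives
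\be
\frac{dq_1}{d\lambda}=\mp\,t^{n-1}E\,[1+O(\epsilon)] .
\ee
With the sign that increases $|q_1|$, at the end of the interval we would have
\be
|P|\ge A_1|q_1|\ge c\,\epsilon\,t^{n-1}\frac{A_1}{A_3}\,\epsilon^2\Lambda=c\,G^{1/4}\Lambda>2\Lambda .
\ee
We stop when $|P|=2\Lambda$ and fall back to $t_*$.

By Eq.~(\ref{G}), the round trip costs at most $C(e^{-\delta T/8}+\Lambda^{-1/2})$. Repeat it with $\Lambda=2^j$ for all large $j$. Then $T\sim(\ln j)^2$, and the total cost is at most
\be
C\sum_j\left(e^{-c(\ln j)^2}+2^{-j/2}\right)<\infty .
\ee
The curve has finite b-length. It returns to $t_*$ infinitely often and comes arbitrarily close to $t=0$, so it has no endpoint. This completes the proof of the theorem.

\section{Concluding Remarks}\label{s5}

For almost every vacuum Bianchi IX solution, the frames (\ref{S}) fall into three ranges. For $n<1$ they are geodesically incomplete. For $1\le n<2$ they are geodesically complete and have bounded curvature invariants, but they are b-incomplete. For $n\ge2$ they are b-complete. The incomplete curves that we found in the middle range are not causal, and for $n>1$ no causal one exists.

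These are statements about the metric $g^*$. The Weyl-invariant time $\int\phi\,ds^*$, which some authors regard as the physical one~\cite{HL}, is the proper time of $g$ and is finite in every frame.

We have not determined the exact b-completeness threshold of each exceptional solution, nor the behavior of conformally coupled particles in non-Taub solutions for $4/3\le n<2$. We do not claim that $1+\sqrt{3/2}$ is optimal in the presence of matter, and we have not considered rescalings that depend on the spatial coordinates.

\begin{thebibliography}{99}
\bibitem{NK} J.~V. Narlikar and A.~K. Kembhavi, Lett. Nuovo Cim. \textbf{19}, 517 (1977).
\bibitem{MR} L. Modesto and L. Rachwa\l, arXiv:1605.04173.
\bibitem{BMR} C. Bambi, L. Modesto, and L. Rachwa\l, JCAP \textbf{05}, 003 (2017).
\bibitem{Kasner} \emph{Approaching a spacetime singularity in conformal gravity}, arXiv:1906.09043.
\bibitem{GMB} J. Gu, L. Modesto, and C. Bambi, \emph{Taming singularities and chaos in conformal gravity}, arXiv:2511.00585.
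\bibitem{Clarke} C.~J.~S. Clarke, Proc. Camb. Phil. Soc. \textbf{69}, 319 (1971).
\bibitem{Seifert} H.-J. Seifert, Gen. Rel. Grav. \textbf{1}, 247 (1971).
\bibitem{Beem} J.~K. Beem, Commun. Math. Phys. \textbf{49}, 179 (1976).
\bibitem{Geroch} R. Geroch, Ann. Phys. \textbf{48}, 526 (1968).
\bibitem{Schmidt} B.~G. Schmidt, Gen. Rel. Grav. \textbf{1}, 269 (1971).
\bibitem{HE} S.~W. Hawking and G.~F.~R. Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), Secs.~8.1 and 8.3.
\bibitem{Ringstrom} H. Ringstr\"om, Ann. Henri Poincar\'e \textbf{2}, 405 (2001), arXiv:gr-qc/0006035.
\bibitem{Brehm} B. Brehm, arXiv:1606.08058.
\bibitem{GHS} S. Garcia-Saenz, J. Hua, and A.~M. Sherif, arXiv:2608.06852.
\bibitem{LW} X.-F. Lin and R.~M. Wald, Phys. Rev. D \textbf{40}, 3280 (1989).
\bibitem{WH} J. Wainwright and L. Hsu, Class. Quantum Grav. \textbf{6}, 1409 (1989).
\bibitem{Taub} A.~H. Taub, Ann. Math. \textbf{53}, 472 (1951).
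\bibitem{LHWG} S. Liebscher, J. H\"arterich, K. Webster, and M. Georgi, Commun. Math. Phys. \textbf{305}, 59 (2011), arXiv:1004.1989.
\bibitem{BKL} V.~A. Belinskii, I.~M. Khalatnikov, and E.~M. Lifshitz, Adv. Phys. \textbf{19}, 525 (1970).
\bibitem{Khinchin} A.~Ya. Khinchin, \emph{Continued Fractions} (University of Chicago Press, 1964).
\bibitem{Misner} C.~W. Misner, Phys. Rev. \textbf{186}, 1319 (1969).
\bibitem{HL} M.~P. Hobson and A.~N. Lasenby, arXiv:2103.13451 and arXiv:2206.08097.
\end{thebibliography}

\end{document}
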